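# Exact bounds on the evolution of thawing $k$-essence dark energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study thawing $k$-essence with $\mathcal L=V(\phi)F(X)$ in a flat universe containing matter. Kehayias and Scherrer found that $1+w$ is approximately proportional to a fixed function $f(\Omega)$ of the dark energy fraction, provided that $dF/dX\approx0$, $w\approx-1$, and $V_\phi/V$ is nearly constant. We remove all three conditions. An exact integral identity shows that $(1+w)/f$ increases for every stable $F$, at any $w<0$, whenever $\Gamma\equiv VV_{\phi\phi}/V_\phi^2\le4/3$. For $\Gamma\ge3/2$ and sound speed $c_s\le1$, the ratio $(1-w^2)/f^2$ decreases. Both thresholds are optimal. For other potentials we obtain two-sided bounds with explicit error factors. For constant $\Gamma$ we give a necessary and sufficient condition for a rising history $w(a)$ to occur. As $w\to-1$ with $\Gamma$ bounded, the subluminal histories are exactly those for which $d\ln(1+w)/d\ln f$ lies between 1 and 2, and this slope equals $1+c_s^2$.

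## I. Introduction

Supernovae, the microwave background, and baryon acoustic oscillations point to a negative-pressure component that supplies about 70% of the present energy density [1,2]. Its equation of state parameter, $w=p/\rho$, is not far from $-1$, although recent data hint at time variation [2]. Scalar fields are the simplest dynamical candidates, either with a canonical kinetic term (quintessence) or with a general one ($k$-essence) [3]. In thawing models, $w$ starts at $-1$ and then rises [4].

These models contain free functions, so it is useful to find behavior shared by whole classes of them. Such behavior was found for quintessence in Refs. [5,6] and for slowly moving $k$-essence fields in Ref. [7]. Kehayias and Scherrer [8] found a further generic trajectory, for fields near an extremum of the kinetic function. Later work has treated general thawing $k$-essence statistically [9] and has carried exponential quintessence to the next order in perturbation theory [10]. The analytic trajectories are all approximations, tied to special kinetic terms and tested numerically.

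Here we show that the trajectory of Ref. [8] is an exact bound for every stable kinetic function and a large class of potentials. We also bound the departures from it for other potentials and determine which trajectories are possible.

Sec. II collects the earlier results. The new ones are derived in Sec. III, and Sec. IV discusses their observational consequences.

## II. Previous results

As in Ref. [8], the universe is flat and contains pressureless matter and a scalar field, and $8\pi G=1$. The symbols $\rho$, $p$, and $\Omega=\rho/3H^2$ refer to the field. A dot denotes $d/dt$, and a prime denotes $d/d\ln a$. Subscripts $0$ and $i$ indicate the present ($a=1$) and the limit $a\to0$. Energy conservation gives

$$\rho'=-3(1+w)\rho,\qquad \Omega'=-3w\,\Omega(1-\Omega).\tag{1}$$

The known trajectories involve the function

$$f(\Omega)=\frac1{\sqrt\Omega}-\Big(\frac1\Omega-1\Big)\tanh^{-1}\sqrt\Omega ,\tag{2}$$

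which is $G-(G^2-1)\coth^{-1}G$ in the notation of Ref. [8].

### A. Quintessence

For a nearly flat potential, Scherrer and Sen [5] obtained

$$1+w\approx(1+w_0)(f/f_0)^2.\tag{3}$$

Curvature of the potential was included in Ref. [6], and more accurate approximations appear in Refs. [10,11]. Cahn, de Putter, and Linder [12] wrote the field equation in integral form and studied the ratio of its friction and driving terms. We use the same two ideas below.

### B. $k$-essence

Let $\mathcal L=V(\phi)F(X)$, with $v\equiv\dot\phi=\sqrt{2X}$. Define $j=dF/dv$ and $e=vj-F$, so that $de=v\,dj$. The pressure, density, and sound speed [13] are given by

$$p=VF,\qquad \rho=Ve,\qquad 1+w=\frac{vj}{e},\qquad c_s^2=\frac{d\ln v}{d\ln j}.\tag{4}$$

The field equation is

$$\frac{d}{dt}(a^3Vj)=-\lambda a^3p.\tag{5}$$

Here and below,

$$\lambda=-\frac{V_\phi}{V},\qquad \Gamma=\frac{VV_{\phi\phi}}{V_\phi^2}=1+\frac{d}{d\phi}\frac1\lambda .\tag{6}$$

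Fields with $X\approx0$ evolve like quintessence [7,14]. Near an extremum $X_m$ of $F$, the result of Ref. [8] is

$$1+w\approx(1+w_0)\,f/f_0.\tag{7}$$

It assumes $1+w\ll1$, $|X-X_m|\ll X_m$, and nearly constant $\lambda$. For the Lagrangian $X^\alpha-U(\phi)$, Li and Scherrer [15] found $1+w\propto f^{2\alpha/(2\alpha-1)}$. That exponent is the constant $1+c_s^2$.

Chiba [16] derived limits on $w'$ for tracking $k$-essence. Reconstruction of $F$ from a given history was studied in Ref. [17], and trajectories in the $w$–$c_s^2$ plane in Ref. [18].

## III. Evolution of $w$ for general thawing $k$-essence

We take $V$ to be positive and twice continuously differentiable, and we choose $v>0$. We call a solution on $0<t\le t_0$ *thawing* if it has the following properties.

1. It is stable for $t>0$: $F_X>0$ and $F_X+2XF_{XX}>0$, with $F_{XX}$ continuous. Thus $w>-1$ and $c_s^2>0$.
2. It has $w<0$ and $\lambda>0$ for $t>0$, and $\Gamma$ is bounded above.
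3. As $t\to0$ and $a\to0$, both $\phi$ and $X$ have finite limits, $j\to0$, and $\rho$ has a finite positive limit.

The last property covers both $X\to0$ and $F_X\to0$. The field may start at a maximum of $V$. Nothing is assumed to be small, and $\Omega$ always means the true density fraction of the model.

### A. An exact identity

Define

$$Y=\frac{f}{3\sqrt\Omega}=\frac23\sum_{n\ge0}\frac{\Omega^n}{(2n+1)(2n+3)},\qquad R=\frac1Y-3,\qquad \Gamma_*=1+\frac32Y.\tag{8}$$

As $\Omega$ goes from 0 to 1, $Y$ increases from $2/9$ to $1/3$. Hence $R$ decreases from $3/2$ to 0, and $\Gamma_*$ increases from $4/3$ to $3/2$.

Differentiating Eq. (2) gives $\Omega(1-\Omega)\,df/d\Omega=\sqrt\Omega-f$. Set $m=a^3\rho f$. Using Eq. (1) and $3H\sqrt\Omega=\sqrt{3\rho}$, we find

$$f'/f=-wR,\qquad \dot m=-a^3p\sqrt{3\rho}.\tag{9}$$

These relations hold for any history $w(a)$, although $f$ was originally found by expanding about $w=-1$.

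Eq. (5) now reads $d(a^3Vj)=\kappa\,dm$, where $\kappa=\lambda/\sqrt{3\rho}$. Since $Vj=\rho(1+w)/v$, integration gives

$$1+w=\dot\phi\,f(\Omega)\,\langle\kappa\rangle,\qquad \langle\kappa\rangle\equiv\frac1m\int_0^m\kappa\,d\tilde m.\tag{10}$$

This is the exact form of Eq. (7), to which it reduces when $\dot\phi$ and $\kappa$ are constant. The same steps establish Eq. (10) for any Lagrangian $\mathcal L(X,\phi)<0$ with $a^3\dot\phi\mathcal L_X\to0$ initially, if we set $\lambda=-\mathcal L_\phi/\mathcal L$.

To control the average, define

$$y=\frac{Hj}{\lambda e},\qquad r=\frac{j'}{j}=\frac1y-3,\tag{11}$$

where the last equality is Eq. (5). Eq. (4) gives $v'/v=c_s^2r$ and $e'/e=(1+w)r$. Therefore

$$w'=(1+w)(c_s^2-w)\,r,\tag{12}$$

which is equivalent to the form of the field equation used in Ref. [16]. With $u\equiv j/e=(1+w)/v$, we also have

$$u'/u=-wr,\qquad V'/V=-(1+w)(r+3).\tag{13}$$

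Now let $W=a^3\rho/H$, so that $Wy=a^3Vj/\lambda$ and $WY=m/\sqrt{3\rho}$. Eqs. (5) and (6) give

$$\frac{d}{dt}(Wy)=-a^3p+(\Gamma-1)\,a^3(\rho+p).\tag{14}$$

Eqs. (1) and (9) give an equation of the same form,

$$\frac{d}{dt}(WY)=-a^3p+(\Gamma_*-1)\,a^3(\rho+p).\tag{15}$$

Clearly $WY\to0$ as $t\to0$. The same is true of $Wy$, even if $\lambda_i=0$. To see this, note that $d\ln\lambda=(\Gamma-1)\,d\ln V$, where $V$ decreases over a finite positive range and $\Gamma$ is bounded above. Hence $\lambda(\tilde t)\le C\lambda(t)$ for all $\tilde t<t$, with $C$ constant. Integrating Eq. (5) then gives $Wy\le C\rho_i a^3t\to0$.

Subtracting Eq. (15) from Eq. (14) and integrating, we obtain

$$y=Y(\Omega)+\frac{H}{a^3\rho}\int_0^t a^3(\rho+p)\,\big[\Gamma-\Gamma_*(\Omega)\big]\,d\tilde t .\tag{16}$$

The kinetic function does not appear in this identity, and the weight $a^3(\rho+p)$ is positive.

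### B. Bounds on $w$

For a constant $c\ge0$, define

$$Q_c=\frac{(1+w)(c-w)^c}{f^{1+c}},\tag{17}$$

so that $Q_0=(1+w)/f$ and $Q_1=(1-w^2)/f^2$. Eqs. (9) and (12) give

$$\frac{Q_c'}{Q_c}=-w(1+c)\left[\frac{c_s^2-w}{c-w}\,r-R\right].\tag{18}$$

Suppose first that $\Gamma\le4/3$. The integrand in Eq. (16) is then negative, so $y<Y$ and $r>R>0$. Hence

$$w'>(1+w)(c_s^2-w)R(\Omega)\qquad(\Gamma\le4/3).\tag{19}$$

By Eq. (18), $Q_c$ increases whenever $c_s^2\ge c$. In particular, $(1+w)/f$ increases for every stable $F$. This case includes exponential, Gaussian, and concave potentials, all positive powers, and $V\propto\phi^{-n}$ with $n\ge3$.

If instead $\Gamma\ge3/2$, then $r<R$, and

$$w'<(1+w)(c_s^2-w)R(\Omega)\qquad(\Gamma\ge3/2).\tag{20}$$

Now $Q_c$ decreases whenever $c_s^2\le c$, whatever the sign of $r$. This case includes $V\propto\phi^{-n}$ with $0<n\le2$. For the evolution up to the present, it is enough that $\Gamma\ge\Gamma_*(\Omega_0)$.

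For a general potential, define

$$D_\pm=\sup_{0<t\le t_0}\max\{\pm(\Gamma-\Gamma_*),0\},\qquad h=\frac{1+w}{-w},\qquad \delta=\frac{y}{Y}-1.$$

Assume that $w$ is nondecreasing, which means $r\ge0$. Since $\Gamma_*>1$, Eq. (15) implies

$$\int_0^ta^3(\rho+p)\,d\tilde t\le h\int_0^ta^3(-p)\,d\tilde t\le h\,WY.$$

Eq. (16) therefore gives

$$-D_-h\le\delta\le D_+h.\tag{21}$$

Without monotonicity, the same estimate holds with $h$ replaced by its maximum $h_{\max}$. It follows that $y<1/3$, so that $w$ increases automatically, whenever $D_+h_{\max}<R(\Omega_0)/3$.

We have $r-R=-(r+3)\delta$, and Eq. (13) gives $-w(r+3)h=-V'/V$. Thus

$$D_+\frac{V'}{V}\le-w(r-R)\le-D_-\frac{V'}{V}.\tag{22}$$

Let $c_-\le c_s^2\le c_+$. Insert Eq. (22) in Eq. (18) and integrate from $a$ to 1. Because $F$ is negative and nondecreasing in time, $1\le V/V_0\le p/p_0$. We find

$$\frac{Q_{c_-}(a)}{Q_{c_-}(1)}\le\Big(\frac p{p_0}\Big)^{(1+c_-)D_+},\qquad \frac{Q_{c_+}(a)}{Q_{c_+}(1)}\ge\Big(\frac{p_0}p\Big)^{(1+c_+)D_-}.\tag{23}$$

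Taking $c_-=0$ and $c_+=1$ gives **our main result**. For every thawing solution with nondecreasing $w$, and every $a\le1$,

$$1+w\le(1+w_0)\,\frac{f(\Omega)}{f(\Omega_0)}\Big(\frac p{p_0}\Big)^{D_+}.\tag{24}$$

If also $c_s^2\le1$, then

$$1-w^2\ge(1-w_0^2)\,\frac{f(\Omega)^2}{f(\Omega_0)^2}\Big(\frac{p_0}p\Big)^{2D_-}.\tag{25}$$

For $\Gamma\le4/3$, the last factor in Eq. (24) equals 1 and monotonicity is automatic. Eq. (7) is then an exact upper bound on the past value of $1+w$, for any stable $F$ and any $w_0<0$. For $\Gamma\ge3/2$, the last factor in Eq. (25) equals 1 and monotonicity is not needed.

In the other cases the pressure factors tend to 1 uniformly in $a$ as $w_0\to-1$, provided that $\Gamma$ stays bounded. Indeed, Eq. (21) gives

$$r\ge r_{\min}\equiv\frac{R(\Omega_0)+3}{1+D_+h_0}-3,$$

which is positive for small $1+w_0$. By Eq. (12), $-\rho'/\rho=3(1+w)\le3w'/(|w|r_{\min})$. Integrating, and using $p/p_0\le\rho_i/(|w_0|\rho_0)$, we obtain

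$$\ln(p/p_0)\le(1+3/r_{\min})\ln(1/|w_0|)=O(1+w_0).\tag{26}$$

Since $d\ln\lambda=(\Gamma-1)\,d\ln V$, the near constancy of $\lambda$ assumed in Ref. [8] is then a consequence of $w_0\approx-1$.

These estimates also fix the amplitude. We have $(\ln u/f)'=-w(r-R)$, and $u/f\to\kappa_i$ by Eq. (10). For bounded $\Gamma$, Eqs. (22) and (26) give

$$\frac{\sqrt{2X}\,F_X}{2XF_X-F}=\kappa_i\,f(\Omega)\,\big[1+O(1+w_0)\big].\tag{27}$$

For any $F$, this algebraic equation determines $X$, and hence $w$, as a function of $\Omega$.

### C. Which histories occur

Now let $\Gamma$ be constant, so that $V$ is an exponential or a power law. Given $w(a)$ and $\Omega_0$, Eq. (16) determines $y$ and $r$ without reference to $F$. Eq. (12) then fixes the sound speed:

$$c_s^2=w+\frac{w'}{(1+w)\,r}.\tag{28}$$

Consider a continuously differentiable history on $0<a\le1$ with $-1<w<0$, $w'>0$, and $\int_0^1(1+w)\,da/a<\infty$. We claim that *it is a thawing solution for some $F$ if and only if*

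$$0<y<\tfrac13\quad\text{and}\quad w'>-w(1+w)\,r\tag{29}$$

*at all times. The model is subluminal if and only if, in addition, $w'\le(1-w^2)r$.*

Necessity follows from Eqs. (11) and (12). For sufficiency, define positive functions $u$ and $V$ by Eq. (13), and set

$$v=\frac{1+w}{u},\quad \phi=\int v\,dt,\quad \lambda=\frac{Hu}{y},\quad e=\frac\rho V,\quad j=ue,\quad F=we.$$

Differentiation gives $e'/e=(1+w)r$, $j'/j=r$, and $v'/v=c_s^2r$, with $c_s^2$ defined by Eq. (28). By Eq. (29), $v'>0$, so $F$ is a function of $v$. Since $F=vj-e$ and $e'=vj'$, we have $dF/dv=j>0$, and also $dj/dv>0$. The model is therefore stable.

Next, $\lambda v/H=(1+w)(r+3)$ shows that $\lambda=-V_\phi/V$, and $(r+3)Hj=\lambda e$ is the field equation. By construction $y$ obeys Eq. (14) with the prescribed $\Gamma$, and $Wy=a^3Vj/\lambda$. Together with Eq. (5), this gives $d(1/\lambda)/d\phi=\Gamma-1$, so the potential has the required form.

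Finally, Eq. (21) gives $r\to3/2$ as $a\to0$, so $j\to0$. The integrability of $1+w$ gives finite positive limits for $\rho$, $V$, and $\lambda$. The monotonic function $v$ has a finite limit, and so does $\phi$. This proves the claim. Every step was forced, so $F$ is unique on the range traversed, up to constant rescalings of $\phi$ and $V$.

We can now classify the generic evolutions. Fix $\Omega_0$, let $\Gamma$ vary within a fixed bounded range, and let $w$ be nondecreasing with $c_s^2\le1$. Eqs. (9), (12), and (21) give, uniformly in $a$,

$$\frac{d\ln(1+w)}{d\ln f}=\Big(1-\frac{c_s^2}{w}\Big)\frac rR=1+c_s^2+O(1+w_0).\tag{30}$$

As $w_0\to-1$, $\Omega(a)$ tends to its $\Lambda$CDM form. Any limit $S$ of $(1+w)/(1+w_0)$ therefore has $S=1$ today, and $\ln S$ is a Lipschitz function of $\ln f$ with

$$1\le\frac{d\ln S}{d\ln f}\le2.\tag{31}$$

Conversely, approximate such a function by a smooth one whose slope $s$ lies in $[1+\eta,2-\eta]$, and take the history $1+w=\epsilon S(\Omega)$. For any constant $\Gamma$, Eq. (21) gives $r/R=1+O(\epsilon)$ uniformly. Then $c_s^2=-w(sR/r-1)$ lies in $(0,1)$ for small $\epsilon$, so the history is realized. Now let $\epsilon\to0$ and then $\eta\to0$.

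Thus *the limiting trajectories are exactly those satisfying Eq. (31)*. Eqs. (7) and (3) are the two edges of this set.

### D. Optimality

We keep $\Gamma$ constant. When $r>0$, the field is moving to larger $j$. We may therefore continue $F$ by prescribing $c_s^2$ as any positive continuous function of $j$.

Let $\ln j$ increase by a small amount $\eta$, with $w$ remaining negative. Then $\ln a$, $\ln e$, $\ln V$, $\ln\lambda$, and $\ln H$ change by $O(\eta)$, whatever the sound speed. By Eq. (11), so does $r$. Meanwhile $v$ is multiplied by $\exp\int c_s^2\,d\ln j$. Two operations are thus available, each with arbitrarily little effect on $r$ and $\Omega$:

- **(a)** We can bring $c_s^2$ to any positive value while changing $w$ arbitrarily little.
- **(b)** We can use a large $c_s^2$ to raise $1+w=uv$ to any larger value below 1.

We apply these to the history $1+w=\epsilon f^{3/2}$. For small $\epsilon$ it is realized with $c_s^2\approx1/2$ and $r=R+O(\epsilon)$.

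*The threshold $4/3$.* If $\Gamma>4/3$, then $\Gamma>\Gamma_*$ at early times, so $r<R$ there. Operation (a) with $c_s^2\to0$ gives a subluminal model in which $(1+w)/f$ decreases.

*The threshold $3/2$.* To leading order in $\epsilon$, the integral in Eq. (16) is $\epsilon\rho_i\int a^3f^{3/2}(\Gamma-\Gamma_*)\,dt$, evaluated in $\Lambda$CDM. If $\Gamma<3/2$, this tends to $-\infty$ as $\Omega\to1$. Hence $r>R$ for $\Omega$ near 1 and $\epsilon$ sufficiently small. Operation (a) with $c_s^2=1$ gives a subluminal model in which $(1-w^2)/f^2$ increases. Neither threshold can therefore be relaxed if the bounds are to hold for all $\Omega$.

*The coefficient $R$.* For $\Gamma\le4/3$, apply (b) and then (a) with $c_s^2\to0$. Together with Eq. (19), this shows that at every point $(\Omega,w)$ the infimum of $w'$ over stable models is exactly $-w(1+w)R(\Omega)$.

Operation (b) is superluminal. For subluminal models we have proved this last equality only in the limit $w\to-1$, but the gap is small. Take $\Gamma=4/3$, and choose $\epsilon$ so that $w=-0.9$ at $\Omega=0.7$. Then $D_-h<0.008$, and Eq. (21) gives $1<r/R<1.05$ throughout, so the history is realized subluminally. Operation (a) brings $w'$ to within 5% of the bound.

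### E. Noncanonical quintessence

The argument extends to $\mathcal L=K(X)-U(\phi)$, with $K$ any stable kinetic function. We use the same initial conditions and take $w<0$ and $U_\phi<0$.

Now $j=dK/dv$, $\rho+p=vj$, and $d(a^3j)/dt=-a^3U_\phi$. With $y=-Hj/U_\phi$, we again have $r=j'/j=1/y-3$, and

$$w'=(1+w)\big[(1+c_s^2)r+3(1+w)\big].$$

The field equation and Eq. (15) give

$$\frac{d}{dt}\frac{a^3y}{H}=a^3\Big[1+(\rho+p)\frac{U_{\phi\phi}}{U_\phi^2}\Big],\qquad \frac{d}{dt}\frac{a^3Y}{H}=a^3\Big[1+(1+w)\Big(\frac92Y-1\Big)\Big].$$

Let $U$ be concave. Then $-U_\phi$ is nondecreasing, so $a^3y/H\le\int_0^ta^3d\tilde t\to0$ at early times. Since $Y>2/9$, comparing the two derivatives gives $y<Y$. Hence

$$w'>(1+w)\big[(1+c_s^2)R(\Omega)+3(1+w)\big].\tag{32}$$

This is stronger than Eq. (19). The curve (7) is therefore an exact upper bound for these models as well.

## IV. Discussion

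For bounded $\Gamma$ and $w$ near $-1$, Eq. (30) shows that the shape of $w(a)$ is set by the sound speed. It gives Eq. (7) for $c_s^2=0$, Eq. (3) for $c_s^2=1$, and the exponent found in Ref. [15] for other constant values. It also covers a varying sound speed. For example, the quadratic $F$ used in Ref. [8] has $c_s^2=(X-X_m)/(3X-X_m)$. Its exponent moves from 1 toward $4/3$ once $X-X_m$ is no longer small.

Our bounds apply to quintessence too. The choice $F=X-1$ is canonical in the field $\chi=\int\sqrt V\,d\phi$, and $1-w^2=2u^2$. A potential $e^{-\lambda_q\chi}$ has $\Gamma=3/2$ and $\kappa_i=\lambda_q/\sqrt3$. Since $u/f$ then decreases, we have, to all orders in $\lambda_q$,

$$1-w^2<\tfrac23\lambda_q^2f^2.$$

For $\lambda_q=1$ and $\Omega=0.7$ this gives $w<-0.833$, consistent with the value $-0.8433$ reported in Ref. [10].

We now turn to observations, taking $\Omega_0=0.7$. Then $f_0=0.6767$, $R(\Omega_0)=0.709$, and $\Gamma_*(\Omega_0)=1.4044$. For $\Gamma\le4/3$, Eq. (19) gives

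$$w_0'>0.709\,|w_0|(1+w_0),\qquad c_s^2(t_0)<w_0+\frac{w_0'}{0.709\,(1+w_0)}.\tag{33}$$

The first inequality is a rigorous $k$-essence counterpart of the approximate thawing limit $w'\gtrsim1+w$ of Ref. [4]. The second shows that, within this class, the expansion history alone bounds the sound speed. Note that $w_0'$ is the instantaneous derivative, not a slope fitted over a range of redshifts. Near $w_0=-1$, subluminal models with bounded $\Gamma$ fill the range $0.71\le w_0'/(1+w_0)\le1.42$. The random models of Ref. [9] start at $X=0$, and they cluster at its upper end.

Ref. [8] used the pivot constraint $w<-0.95$ at $a_p=0.73$, taken from Ref. [1], to infer $w_0<-0.93$ for Eq. (7). We can extend this test to every subluminal $F$ with nondecreasing $w$ and $\Gamma\ge1$. This class contains the exponential potential and all inverse powers, and it has $2D_-<0.809$.

Suppose that $w$ reached $-0.9$ at some $a_1\le1$. Then $f(a_1)\le0.6767$. Since $\rho$ decreases with time, $\Omega(a_p)$ is at least its $\Lambda$CDM value, $0.4758$, so $f(a_p)\ge0.5159$. Also $\rho(a_p)/\rho(a_1)\le a_p^{-0.3}$. The combination $(1-w^2)|w|^{0.809}$ increases with $w$ on $[-1,-0.95]$. Applying Eq. (25) between $a_p$ and $a_1$ would then give

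$$0.19\le0.0975\Big(\frac{0.6767}{0.5159}\Big)^2\Big(\frac{0.95}{0.9}\,a_p^{-0.3}\Big)^{0.809}<0.1892,$$

which is a contradiction. The pivot constraint therefore implies $w_0<-0.90$ for the whole class.

This number is only indicative, because the pivot constraint itself comes from a fit linear in $a$. The more recent linear fits of Ref. [2] cross $w=-1$, which stable $k$-essence cannot do [19]. A direct fit to those data is needed, and we have not attempted one. We have also neglected radiation, as Ref. [8] did.

To conclude, the approximate trajectory of Ref. [8] is an exact upper bound on $1+w$ for all stable thawing $k$-essence with $\Gamma\le4/3$. Eqs. (24) and (25) extend the bound to general potentials and supply a lower one. For subluminal models with bounded $\Gamma$, Eq. (31) gives the complete set of generic evolutions near $w=-1$.
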